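\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EP}{\mathsf{EP}}
\newcommand{\EPmax}{\mathsf{EP}^{\max}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\Eval}{\mathrm{Eval}}

\title{The Complexity of Approaching Landauer's Limit}
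\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landauer's principle bounds the heat that must be released in computing a function, and the excess over this bound is the entropy production. An ideal circuit with enough gates can always remove the excess. We determine how much of it polynomial-size circuits can remove, in the heat function model of Condon, Doty, Kornerup, Soloveichik and Wolpert, extended to probabilistic gates.

Inverse-polynomial entropy production is achievable for all efficient functions and samplable input distributions if and only if one-way functions do not exist. If they exist, some function wastes $n^{1-\eps}$ bits on uniformly random inputs. Achieving the inverse-polynomial bound on every input is equivalent to $\NP\subseteq\Ppoly$, and achieving exponentially small entropy production is equivalent to $\PP\subseteq\Ppoly$. Reaching zero is impossible: for the addition of two $n$-bit integers it takes $\Omega(2^n/n)$ gates.

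We also prove unconditional tradeoffs that hold for all circuits computing a given function. One step of Euclid's algorithm with entropy production $\eps$ takes a number of deterministic gates polynomial in $1/\eps$, and probabilistic gates improve on this exponentially. Finally, an explicit function computable in depth $O(\log\log n)$ forces nearly linear entropy production up to depth $\Omega(\log n)$, although polylogarithmic depth suffices for entropy production $o(1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The second law limits the efficiency of an engine, and Carnot's cycle shows that an ideal engine attains the limit. For computers the limit is Landauer's~\cite{Lan61}. A device that replaces a random input $X$ by $f(X)$ releases expected heat at least $\Ent(X\mid f(X))$, where $\Ent$ is Shannon entropy and heat is measured in bits. Whatever it releases beyond this is its \emph{entropy production} $\EP$, which is work lost for good.

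A computer has a constraint that Carnot's engine does not: it must be assembled from a reasonable number of small gates. This paper asks how close such a computer can come to Landauer's limit. We show that the answer depends on the precision demanded, and that three natural levels of precision are equivalent to three central questions of complexity theory.

\subsection{From the cost of a circuit to the cost of a function}

Condon, Doty, Kornerup, Soloveichik and Wolpert~\cite{CDK26} recently gave a model in which this question can be posed. Each gate carries a \emph{heat function} that is constrained only by the second law, and a circuit must compute \emph{cleanly}, leaving nothing but its output. They determine the entropy production of several fixed circuits, including Batcher's sorting network, and they build polynomial-size sorting circuits with $\EP=0$.

Their lower bounds concern particular circuits. The complexity of a \emph{function} is a minimum over all circuits that compute it, and two upper bounds on this minimum are easy. Bennett's method~\cite{Ben73} computes $(x,f(x))$ reversibly, after which erasing the $n$ bits of $x$ gives $\EP\le n$ with little overhead in size. With exponentially many gates, each bit of $x$ can be erased by a gate tuned to its exact conditional distribution, which gives $\EP=0$.

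What lies between these extremes is the question of how dissipation relates to ordinary computational resources, which was put forward as a research program in~\cite{WKL24}. The concluding section of~\cite{CDK26} asks for tradeoffs with such resources, for average-case hardness results about heat, for bounds on the worst input, and for a theory of probabilistic gates. We give results on each of these.

\subsection{Prior work on the complexity of erasure}

The entropy production of a given circuit was studied by Wolpert and Kolchinsky~\cite{WK20}. The link between erasure and compression goes back to Bennett and Zurek~\cite{Ben82,Zur89}, and Munson et al.~\cite{MKH25} bound the cost of quantum erasure with a limited number of gates. It is folklore that a one-way function has no efficient clean reversible circuit (see~\cite{CDK26}).

Zhao, Zhang and Preskill~\cite{ZZP25} show that efficiently erasing pseudorandom quantum states costs nearly maximal work, since a cheaper protocol would distinguish them from random states. Arora et al.~\cite{ACC26} prove related separations for work extraction, including for classical states. In the other direction, if one-way functions do not exist then samplable distributions can be compressed efficiently. Haitner, Mazor and Silbak~\cite{HMS23} come within $O(1)$ bits of the entropy using shared randomness. Hirahara, Lu and Nanashima~\cite{HLN24} come within $O(\log n)$ bits without it, and show that such compression characterizes the nonexistence of one-way functions.

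Together with Bennett's method, these works essentially give a coarse form of Theorem~\ref{thm:main}(a) below, with an additive loss in the upper bound and a pseudorandom input distribution in the lower bound. What we add in that part is vanishing entropy production and hardness on uniform inputs. To our knowledge, the other parts of Theorem~\ref{thm:main} and both tradeoffs have no earlier counterpart.

\subsection{Our results}

An \emph{efficient task} is a sequence of functions $f_n$ on $\bits^n$ and input distributions $\D_n$ that can be computed and sampled by polynomial-size Boolean circuits. We write $\EPmax$ for the largest excess, over inputs $x$ of positive probability, of the expected heat on $x$ over its ideal value $\log(1/\Pr[X=x\mid f(X)=f(x)])$. Full definitions are in Section~\ref{sec:prelim}.

\paragraph{How close efficient circuits can come.}
Call a bound \emph{achievable} if every efficient task has, for every constant $c>0$, polynomial-size clean circuits that meet the bound for all large $n$.

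\begin{theorem}\label{thm:main}
For circuits with probabilistic gates:
\begin{enumerate}
\item[(a)] $\EP\le n^{-c}$ is achievable if and only if one-way functions do not exist. If they exist, then for every $\eps>0$ some efficient function requires $\EP\ge n^{1-\eps}$ on uniformly random inputs, for infinitely many $n$.
\item[(b)] $\EPmax\le n^{-c}$ is achievable if and only if $\NP\subseteq\Ppoly$.
\item[(c)] $\EP\le 2^{-n^c}$ is achievable if and only if $\PP\subseteq\Ppoly$.
\item[(d)] $\EP=0$ is not achievable. Adding two uniformly random $n$-bit integers with $\EP=0$ requires $\Omega(2^n/n)$ gates.
\end{enumerate}
For deterministic gates, (a), (b) and (d) hold unchanged, and the bound in (c) is not achievable.
\end{theorem}

Part (a) is a dichotomy: either the waste can be made polynomially small for every efficient task, or for some task it is nearly as large as in Bennett's method. Part (d) is an exponential lower bound on general circuits with no complexity assumption. It shows that the zero-$\EP$ sorting circuits of~\cite{CDK26} have no analogue for arithmetic.

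\paragraph{Size versus entropy production.}
Part (d) has a quantitative form. Let $\Rem(A,B)=(B,\,A\bmod B)$ be one step of Euclid's algorithm, with $A\in\{0,\dots,2^n-1\}$ and $B\in\{1,\dots,2^n\}$ uniform and independent.

\begin{theorem}\label{thm:size}
There is a constant $\gamma>0$ such that every clean circuit for $\Rem$ with $s$ gates, $2\le s\le\gamma2^{n/2}/n^2$, satisfies
\[
\EP\ge\frac{\gamma}{s^5\log^6s}\quad\text{if it is deterministic,}\qquad\text{and}\qquad \EP\ge2^{-O(s\log^2s)}\quad\text{in general.}
\]
Conversely, $\EP\le\eps$ is attained with $\poly(n,1/\eps)$ deterministic gates, and with $\poly(n,\log(1/\eps))$ probabilistic gates.
\end{theorem}

In particular, $\EP\le2^{-n}$ takes exponentially many deterministic gates but only polynomially many probabilistic ones.

\paragraph{Depth versus entropy production.}
Condon et al.\ point out, in their discussion of compaction, that they know no bound by which small depth forces entropy production. We prove a nearly maximal one for a different function. Here $a$ is the number of wires on which a gate may act.

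\begin{theorem}\label{thm:depth}
For infinitely many $n$ there is an explicit $f:\bits^n\to\bits^n$, cleanly computable in depth $O(\log\log n)$, with the following properties on uniform inputs. Up to a depth threshold of $(1-o(1))\log_an$, every clean circuit for $f$, of any size, has $\EP=\Omega(n\log\log n/\log n)$. Some circuit of polynomial size and polylogarithmic depth has $\EP=o(1)$.

For every constant $\delta>0$, the same holds with $\EP=\Omega(n)$ for a function computable in depth $\delta\log n$.
\end{theorem}

\paragraph{Techniques.}
We use three sources of lower bounds. A circuit with small $\EP$ can be run backwards to invert its function. A circuit whose gates cannot tell two input distributions apart must pay the larger of their Landauer costs. Lastly, a circuit with $s$ gates contains only $O(s)$ heat values, while the ideal heats for arithmetic include the logarithms of exponentially many primes. For the upper bounds we erase the input one bit at a time, as in~\cite{CDK26}. The new ingredient there is a probabilistic circuit that erases a bit of programmable bias with exponential precision.

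\section{Preliminaries}\label{sec:prelim}

Logarithms are base two, and $\U$ is the uniform distribution. The \emph{Landauer cost} of $f$ on $X\sim\D$ is $\Lan_f(\D)=\Ent(X\mid f(X))$. The \emph{fiber} of $x$ is $f^{-1}(f(x))$. We use Chebyshev's estimate that there are $\Theta(M/\log M)$ primes up to $M$.

All notions of efficiency are nonuniform. We say that \emph{one-way functions exist} if there are polynomial-size functions $g_\kappa$ on $\bits^\kappa$ and an infinite set $K$ such that every polynomial-size circuit family finds a preimage of $g_\kappa(\U)$ with probability $\kappa^{-\omega(1)}$ for $\kappa\in K$. We rely on four standard results.

\begin{proposition}[\cite{HILL99}]\label{prop:prg}
If one-way functions exist, there is an infinite set $K$ with the following property. For every polynomial $p$ there is a polynomial-size generator $G:\bits^\kappa\to\bits^{p(\kappa)}$ whose output polynomial-size circuits distinguish from uniform with advantage only $\kappa^{-\omega(1)}$ for $\kappa\in K$.
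\end{proposition}

\begin{proposition}[\cite{IL89,Yao82}]\label{prop:il}
If one-way functions do not exist, then for every $c$ there is a $c'$ such that the following holds for all $n\ge2$. Every function $F$ with a Boolean circuit of size $n^c$ has a randomized circuit $I$ of size $n^{c'}$ such that $(r,F(r))$ and $(I(F(r)),F(r))$ are within statistical distance $n^{-c}$ for uniform $r$.
\end{proposition}

This is the contrapositive of the usual statement. Choosing one counterexample for each $c'$ gives a family that is distributionally one-way on infinitely many lengths, and the cited reductions turn it into a one-way function.

\begin{proposition}[\cite{Sto85}; see~\cite{AB09}]\label{prop:count}
If $\NP\subseteq\Ppoly$, then circuits of size $\poly(t,1/\delta)$ approximate the number of satisfying assignments of a given size-$t$ Boolean circuit within a factor $2^{\pm\delta}$. If $\PP\subseteq\Ppoly$, then circuits of size $\poly(t)$ compute this number exactly.
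\end{proposition}

\begin{proposition}[\cite{Ben73}]\label{prop:bennett}
If $h$ has a Boolean circuit of size $t$, then $(z,w)\mapsto(z,w\oplus h(z))$ is computed by $O(t+|w|)$ reversible gates on at most three wires, with all ancillas returned to $0$. If the Boolean circuit has polynomial size and polylogarithmic depth, so does the reversible one.
\end{proposition}

\subsection{Our model}

Wires carry bits. We fix a constant $a\ge3$, on which hidden constants may depend.

\begin{definition}\label{def:gate}
A \emph{gate} $g$ acts on at most $a$ wires. It replaces their value $u$ by $v$ with probability $P_g(v\mid u)$ and releases heat $Q_g(u,v)\in\mathbb R\cup\{\infty\}$. Put $R_g(u\mid v)=P_g(v\mid u)\,2^{-Q_g(u,v)}$, which is $0$ when $P_g(v\mid u)=0$. The heat function must be \emph{valid}:
\[
\sum_uR_g(u\mid v)\le1\qquad\text{for every }v.
\]
The gate is \emph{deterministic} if $P_g$ takes only the values $0$ and $1$.
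\end{definition}

For deterministic gates this is exactly the validity criterion of~\cite{CDK26}. In general it is Turgut's necessary and sufficient condition for a stochastic logical operation to be physically possible~\cite{Tur09}. As in~\cite{CDK26}, our upper bounds presume that every valid gate can be built, and our lower bounds need no such assumption. We give every reversible gate zero heat.

A \emph{circuit} of size $s$ is a sequence of $s$ gates, each using independent randomness. Its \emph{depth} is the number of layers of gates on disjoint wires. It \emph{cleanly computes} $f$ if, for every $x$, it takes $(x,\vec0)$ to $(f(x),\vec0)$ with probability one. A \emph{trajectory} $\omega$ is the sequence of states in a run, and $Q(\omega)$ is the total heat of its $s$ transitions.

\begin{definition}
Run a clean circuit for $f$ on $X\sim\D$, and let $Y=f(X)$. The \emph{excess heat} of a trajectory from $x$ to $y$ is
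\[
\sigma(\omega)=Q(\omega)-\log\frac1{\Pr[X=x\mid Y=y]}.
\]
We set $\EP=\E[\sigma]=\E[Q]-\Lan_f(\D)$ and $\EPmax=\max_{x\in\mathrm{supp}\,\D}\E[\sigma\mid X=x]$.
\end{definition}

For deterministic circuits, $\EP$ is the circuit entropy production of~\cite{CDK26}. On uniform inputs, $\sigma=Q-\log m$, where $m$ is the size of the fiber of the input.

The \emph{reversed circuit} applies the gates in the opposite order. At gate $g$ it replaces $v$ by $u$ with probability $R_g(u\mid v)$, and aborts with the remaining probability. By rounding probabilities to $n+O(\log s)$ bits, randomized Boolean circuits of polynomial size can simulate a polynomial-size circuit or its reversal with statistical error $2^{-n}$.

\section{Tools for lower bounds}

\subsection{Running a circuit backwards}

The first lemma is the fluctuation theorem of stochastic thermodynamics~\cite{Cro99,Sei05}, in the form that we need.

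\begin{lemma}\label{lem:reverse}
For every clean circuit, every input distribution, and every output $y$ of positive probability:
\begin{enumerate}
\item[(i)] $\E[\sigma\mid Y=y]\ge0$. In particular $\E[Q]\ge\Lan_f(\D)$.
\item[(ii)] Started from $(y,\vec0)$, the reversed circuit finds a preimage of $y$ with probability at least $2^{-\E[\sigma\mid Y=y]}$.
\item[(iii)] $\Pr[\,|\sigma|\ge\tau\,]\le5\,\EP/\tau^2$ for $0<\tau\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(\omega)$ and $R(\omega)$ be the products of the values $P_g$ and $R_g$ along $\omega$. Then $R(\omega)=P(\omega)2^{-Q(\omega)}$ is the probability that the reversed circuit retraces $\omega$. Summing over the trajectories of positive probability that end in $(y,\vec0)$ gives
\[
\E[2^{-\sigma}\mid Y=y]=\sum_\omega\Pr[X=x\mid Y=y]\,P(\omega)\,\frac{2^{-Q(\omega)}}{\Pr[X=x\mid Y=y]}=\sum_\omega R(\omega).
\]
The right side is at most the probability that the reversed circuit finds a preimage, and hence at most $1$. By Jensen's inequality the left side is at least $2^{-\E[\sigma\mid Y=y]}$. This proves (i) and (ii).

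For (iii), let $\psi(z)=z-1+e^{-z}$. This function is nonnegative, increases as $z$ moves away from $0$, and is at least $z^2/3$ on $[-1,1]$. Since $\E[2^{-\sigma}]\le1$, we have $\E[\psi(\sigma\ln2)]\le\EP\ln2$. Markov's inequality now bounds the probability by $3\,\EP/(\tau^2\ln2)$.
\end{proof}

\subsection{Comparing two input distributions}

A gate's heat depends only on its own wires, and the circuit must obey the second law on every input distribution, including those it will never receive. The next lemma combines these facts. It is a gate-by-gate version of the distinguishing argument of~\cite{ZZP25}.

\begin{lemma}\label{lem:compare}
Let a circuit of size $s\ge1$ cleanly compute $f$. Suppose that for each gate, the distributions of its input induced by $\D$ and by $\D'$ are within statistical distance $\eta$. Then on $\D$,
\[
\EP\ge\Lan_f(\D')-\Lan_f(\D)-1-\eta s\,(2a+\log 2s).
\]
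If $\eta=0$, then $\EP\ge\Lan_f(\D')-\Lan_f(\D)$.
\end{lemma}

\begin{proof}
If $\eta=0$, then $\E_\D[Q]=\E_{\D'}[Q]\ge\Lan_f(\D')$ by Lemma~\ref{lem:reverse}(i).

In general a rare transition may have enormous heat, so we first replace the heat functions by tamer ones. Let $\delta=1/(2s)$, and on transitions with $P_g(v\mid u)>0$ define
\[
R_g'(u\mid v)=(1-\delta)R_g(u\mid v)+\delta2^{-a},\qquad Q_g'(u,v)=\log\frac{P_g(v\mid u)}{R'_g(u\mid v)}.
\]
These heat functions are valid. They satisfy $Q'_g\le Q_g-\log(1-\delta)\le Q_g+2\delta$, so $Q'\le Q+1$ on every trajectory. Since $\delta2^{-a}\le R_g'\le1$, the expected value of $Q_g'$ on any fixed $u$ lies in $[-a,\,a+\log2s]$. Hence
\[
\E_\D[Q]+1\ge\E_\D[Q']\ge\E_{\D'}[Q']-\eta s\,(2a+\log2s).
\]
Finally, $\E_{\D'}[Q']\ge\Lan_f(\D')$ by Lemma~\ref{lem:reverse}(i).
\end{proof}

\section{Erasing with little entropy production}

All circuits in this section first compute $(x,f(x))$ reversibly, then erase $x_1,\dots,x_n$ in order, and finally swap $f(x)$ onto the output wires. When $X_i$ is erased, the side information still available is $Z_i=(f(X),X_{>i})$. By the chain rule,
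\begin{equation}\label{eq:chain}
\log\frac1{\Pr[X=x\mid Y=y]}=\sum_{i=1}^n\log\frac1{\Pr[X_i=x_i\mid Z_i=z_i]}.
\end{equation}
We call integers $A_0(i,z),A_1(i,z)\ge0$ \emph{weights} for $(f,\D)$ if $\Pr[X_i=b\mid Z_i=z]=A_b/(A_0+A_1)$ whenever $z$ has positive probability. If $\D$ has a sampler, we may take $A_b$ to be the number of seeds that give $Z_i=z$ and $X_i=b$.

\subsection{Deterministic gates}

We use the bank of controlled erasure gates from~\cite[Section 6]{CDK26}.

\begin{lemma}\label{lem:predict}
Let $\nu_1,\dots,\nu_M$ be distributions on $\bits$. Suppose that $f$ and functions $j_i(z)\in[M]$, $1\le i\le n$, have Boolean circuits of size $t$. Then a deterministic circuit of size $\poly(n,t,M)$ cleanly computes $f$ with
\[
\sigma=\sum_{i=1}^n\log\frac{\Pr[X_i=x_i\mid Z_i=z_i]}{\nu_{j_i(z_i)}(x_i)}.
\]
\end{lemma}

\begin{proof}
A controlled erasure gate for $\nu$ acts on two bits $(c,b)$. If $c=0$, it does nothing and releases no heat. If $c=1$, it sets $b$ to $0$ and releases $\log(1/\nu(b))$. This heat function is valid.

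To erase $x_i$, reversibly compute $M$ control bits that indicate the value of $j_i(z_i)$. Apply the gate for each $\nu_j$ to $x_i$, controlled by the $j$th of these bits. Then uncompute the controls, which is possible because they do not depend on $x_i$. The formula follows from~\eqref{eq:chain}.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $0<\delta<1$. Suppose that $(f,\D)$ has weights less than $2^t$, and that Boolean circuits of size $t$ compute $f$ and approximate the weights within a factor $2^{\pm\delta}$. Then a deterministic clean circuit of size $\poly(n,t,1/\delta)$ has $\EPmax\le3n\delta$.
\end{corollary}

\begin{proof}
Use the two point masses, together with the distributions with odds $\nu(1)/\nu(0)=2^{\delta j}$ for integers $|j|\le t/\delta+3$. If one weight is zero, the approximation detects this and we choose the correct point mass. Otherwise we can choose $j$ with $|\delta j-\log(A_1/A_0)|\le3\delta$. The function $z\mapsto\log(1+2^z)$ is $1$-Lipschitz, so each term in Lemma~\ref{lem:predict} is at most $3\delta$.
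\end{proof}

\subsection{Probabilistic gates}

The bank above has size inversely proportional to the precision, and Theorem~\ref{thm:size} shows that a polynomial dependence is unavoidable with deterministic gates. To do better we borrow heat from the environment, in the spirit of bits-back coding~\cite{HC93}. We expand the bit $b$ into a uniformly random point of an interval whose length is nearly proportional to the probability of $b$, and then erase that point with fair erasure gates. The difficulty is to sample from intervals of exponentially many lengths with few gates. We solve it by allowing only lengths that are products of a few fixed factors.

\begin{lemma}\label{lem:program}
For all $\ell,L\ge1$ there is a circuit of size $\poly(\ell,L)$ that takes a bit $b$ and read-only $\ell$-bit integers $A_0,A_1$ and behaves as follows. Whenever $A_b>0$, it returns $b$ and its ancillas to $0$, and every trajectory has heat at most
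\[
\log\frac{A_0+A_1}{A_b}+2^{1-L}.
\]
\end{lemma}

\begin{proof}
Let $T=L(L+1)/2$ and $E=T+\ell+1$. For each $\beta\in\bits$ with $A_\beta>0$, put $V_\beta=2^EA_\beta/(A_0+A_1)$, so that $2^T\le V_\beta\le2^E$. We find an integer
\begin{equation}\label{eq:product}
N_\beta=2^e\prod_{j=1}^L(2^j+\theta_j)\qquad\text{with}\qquad N_\beta\le V_\beta<(1+2^{-L})N_\beta,
\end{equation}
where $0\le e\le\ell+1$ and $\theta\in\bits^L$, by the classical shift-and-add method. Choose $e$ so that $\rho_0=V_\beta/2^{T+e}$ lies in $[1,2)$. For $j=1,\dots,L$, let $\theta_j=1$ exactly when $\rho_{j-1}\ge1+2^{-j}$, and put $\rho_j=\rho_{j-1}/(1+\theta_j2^{-j})$. Since $1+2^{-(j-1)}\le(1+2^{-j})^2$, induction gives $1\le\rho_j<1+2^{-j}$. As $\rho_L=V_\beta/N_\beta$, this proves~\eqref{eq:product}. If $A_\beta=0$, put $N_\beta=0$. In all cases $N_0+N_1\le2^E$.

A controlled generator for $\nu$ acts on two bits $(c,w)$. If $c=0$, it does nothing and releases no heat. If $c=1$, it overwrites $w$ by a sample $v\sim\nu$, releasing heat $\log\nu(v)$ if $w=0$ and $\infty$ if $w=1$. This heat function is valid. The circuit has three stages.

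\emph{Generate.} Reversibly compute the parameters $(e,\theta)$ of $N_b$. For each $j$, generate a uniform digit with $2^j+\theta_j$ possible values, as follows. If $\theta_j=1$, generate a flag that equals $1$ with probability $1/(2^j+1)$. Then, unless the flag is $1$, generate $j$ fair bits. After the $L$ digits, generate $e$ more fair bits, and uncompute $(e,\theta)$. This uses $O(L^2+\ell)$ controlled generators, each with a fixed bias. Each of the $N_b$ outcomes has probability $1/N_b$, so the heat is exactly $-\log N_b$.

\emph{Encode.} Read the outcome as a mixed-radix integer $r\in[0,N_b)$, and let $r'=r+bN_0\in[0,2^E)$. Given $A_0$ and $A_1$, the map from $b$ and the outcome to $r'$ is injective, and both it and its inverse take polynomial time. By Proposition~\ref{prop:bennett} we can compute $r'$ and then use it to reset $b$ and the outcome to zero, with no heat.

\emph{Erase.} Erase the $E$ bits of $r'$ with heat $1$ each.

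The total heat is $E-\log N_b\le\log(2^E/V_b)+\log(1+2^{-L})$, which gives the claim.
\end{proof}

\begin{corollary}\label{cor:exact}
If Boolean circuits of size $t$ compute $f$ and exact weights for $(f,\D)$, then a clean circuit of size $\poly(n,t,L)$ with probabilistic gates has $\EPmax\le n2^{1-L}$.
\end{corollary}

\begin{proof}
For each $i$, compute the weights from $z_i$, apply Lemma~\ref{lem:program} to $x_i$, and uncompute the weights. The bound follows from~\eqref{eq:chain}. Inputs outside the support of $\D$ may leave garbage, although they never corrupt $f(x)$. We therefore erase every other wire at the end, with heat $0$ on value $0$ and $\infty$ on value $1$. This makes the circuit clean on all inputs and costs nothing on $\D$.
\end{proof}

\section{The complexity of approaching Landauer's limit}

We now prove Theorem~\ref{thm:main}. Its last claim, that deterministic gates cannot achieve the bound in (c), follows from Theorem~\ref{thm:size}, which is proved in Section~\ref{sec:size}.

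\subsection{Average inputs and one-way functions}

The next two theorems give part (a). The first uses the familiar estimation of next-bit probabilities by distributional inversion~\cite{IL90,HLN24}.

\begin{theorem}
If one-way functions do not exist, then every efficient task has, for every $c$, deterministic clean circuits of polynomial size with $\EP\le n^{-c}$.
\end{theorem}

\begin{proof}
Let $1/\delta\ge2$ be an integer polynomial in $n$. Fix $i$ and write $p(z)=\Pr[X_i=1\mid Z_i=z]$. Apply Proposition~\ref{prop:il}, with error $\delta^2$, to the function that maps a seed of the sampler to $Z_i$. Running the inverter on $z$ and then the sampler gives a random value of $X_i$. Its mean $p'(z)$ satisfies $\E|p'(Z_i)-p(Z_i)|\le\delta^2$, so $|p'(Z_i)-p(Z_i)|\le\delta$ except with probability $\delta$.

Estimate $p'(z)$ within $\delta$, with failure probability $\delta$, from $O(\delta^{-2}\log(1/\delta))$ samples. Round the estimate to the nearest $q(z)\in\{\delta,2\delta,\dots,1-\delta\}$. By averaging we can fix the coins so that $|q(Z_i)-p(Z_i)|\le3\delta$ except with probability $2\delta$ over $Z_i$. When this inequality holds, the divergence between the two Bernoulli distributions satisfies
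\[
\KL(p\,\|\,q)\le\frac{(p-q)^2}{q(1-q)\ln2}\le26\delta.
\]
When it fails, we still have $\KL(p\,\|\,q)\le\log(1/\delta)$. Lemma~\ref{lem:predict} gives a polynomial-size circuit with
\[
\EP=\sum_{i=1}^n\E\,\KL\big(p(Z_i)\,\|\,q(Z_i)\big)\le n\big(26\delta+2\delta\log(1/\delta)\big).
\]
This is at most $n^{-c}$ once $1/\delta$ is a large enough polynomial.
\end{proof}

For the converse, Lemma~\ref{lem:reverse}(ii) already shows that computing a one-way function costs $\omega(\log n)$ bits. To reach $n^{1-\eps}$ we construct inputs that look uniform but on which the function destroys much more information. We use Naor's commitment~\cite{Nao91} and its equivocal keys~\cite{DIO98}; the targeted lossy functions of~\cite{QWW21} rest on a similar idea.

\begin{theorem}\label{thm:owf}
Suppose that one-way functions exist, and let $0<\eps<1$. There are efficient functions $f_n$ and an infinite set of lengths $N$ such that every polynomial-size family of clean circuits for $f_n$ has $\EP\ge n^{1-\eps}$ on uniform inputs, for all large $n\in N$.
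\end{theorem}

\begin{proof}
Let $\kappa=\lfloor n^{\eps/2}\rfloor$. Take $K$ and $G:\bits^\kappa\to\bits^{3\kappa}$ from Proposition~\ref{prop:prg}, and let $N$ consist of the $n$ for which $\kappa\in K$. For $r\in\bits^{3\kappa}$, $b\in\bits$ and $w\in\bits^\kappa$, define
\[
\phi(r,b,w)=(r,\ G(w)\oplus br).
\]
The function $f_n$ applies $\phi$ to each of $m=\lfloor n/(4\kappa+1)\rfloor$ blocks and copies any remaining bits. Let $h=\Ent(w\mid G(w))$ for uniform $w$.

On a uniform block, the output determines $b$ unless $r=G(w_0)\oplus G(w_1)$ for some $w_0,w_1$, which has probability at most $2^{-\kappa}$. Given the output and $b$, the remaining entropy of $w$ is $h$. Thus $\Lan_\phi(\U)\le h+2^{-\kappa}$.

Now choose $w_0,w_1,b$ uniformly and independently, and form the block
\[
\big(G(w_0)\oplus G(w_1),\ b,\ w_b\big).
\]
Its image under $\phi$ is $(G(w_0)\oplus G(w_1),\,G(w_0))$ for both values of $b$. The image therefore reveals $G(w_0)$ and $G(w_1)$ and nothing else, so the Landauer cost on this block is $h+1$. The block is also pseudorandom. Indeed, $w_{1-b}$ is independent of $(b,w_b)$, and replacing $G(w_{1-b})$ by a uniform string makes the whole block uniform.

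Let $\D'$ consist of $m$ independent blocks of this kind, followed by uniform bits. Then
\[
\Lan_{f_n}(\D')-\Lan_{f_n}(\U)\ge m(1-2^{-\kappa}),
\]
and by a hybrid argument $\D'$ is indistinguishable from $\U$ for $n\in N$. Given a polynomial-size thermodynamic circuit, a polynomial-size Boolean circuit can simulate it up to any gate and test whether that gate's input lies in any fixed set. Hence Lemma~\ref{lem:compare} applies with $\eta=n^{-\omega(1)}$ and gives
\[
\EP\ge m(1-2^{-\kappa})-1-o(1)=\Omega(n^{1-\eps/2}).\qedhere
\]
\end{proof}

If the one-way function is secure at all lengths, the same proof works for all large $n$.

\subsection{Worst-case inputs and exponential precision}

Let $\Eval(\varphi,w)=(\varphi,\varphi(w))$, where the first $\lceil n/2\rceil$ input bits encode a Boolean formula $\varphi$ and the others are an assignment $w$. The input is uniform.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
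If $\NP\subseteq\Ppoly$, then Proposition~\ref{prop:count} approximates the weights of any efficient task, and Corollary~\ref{cor:approx} gives deterministic circuits with $\EPmax\le n^{-c}$.

Conversely, suppose only that $\Eval$ has polynomial-size circuits with $\EPmax=O(\log n)$. If $\varphi$ is satisfiable, then $y=(\varphi,1)$ has positive probability and $\E[\sigma\mid Y=y]\le\EPmax$. By Lemma~\ref{lem:reverse}(ii), the reversed circuit started from $y$ finds a satisfying assignment with probability $n^{-O(1)}$. Simulate it polynomially many times and check each answer. This decides satisfiability with error below $2^{-n}$, and fixing the coins gives $\NP\subseteq\Ppoly$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
If $\PP\subseteq\Ppoly$, then Proposition~\ref{prop:count} computes the weights exactly, and we apply Corollary~\ref{cor:exact} with $L$ a sufficiently large polynomial.

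Conversely, suppose that $\Eval$ has circuits of polynomial size $s$ with $\EP\le2^{-4n}$. We count solutions by measuring heat. Given $\varphi$, let $m$ be the size of the fiber of $x=(\varphi,\vec0)$. The number of satisfying assignments of $\varphi$ is determined by $m$ and $\varphi(\vec0)$. Since $x$ has probability $2^{-n}$, Lemma~\ref{lem:reverse}(iii) gives
\[
\Pr\big[\,|Q-\log m|\ge2^{-n-3}\ \big|\ X=x\,\big]\le2^n\cdot5\cdot2^{-4n}\cdot2^{2n+6}=O(2^{-n}).
\]
Individual heat values may be huge, but $\log m$ lies in $[0,n]$. We therefore hard-wire each finite heat value modulo $n+1$, with error at most $2^{-n-3}/s$. Simulate one run on $x$, add the stored values, and take the representative $v\in[-\frac12,n+\frac12)$ of the sum. With probability $1-O(2^{-n})$ we have $|v-\log m|\le2^{-n-2}$, and then $|2^v-m|\le1/4$, so rounding $2^v$ gives $m$. Taking a majority of repetitions and fixing the coins yields polynomial-size circuits for $\#\mathrm{SAT}$. Hence $\PP\subseteq\Ppoly$.
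\end{proof}

\subsection{Zero entropy production}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Suppose that a circuit of size $s$ cleanly adds two uniform $n$-bit integers with $\EP=0$. By Lemma~\ref{lem:reverse}(iii), every trajectory of positive probability has $\sigma=0$. For $1\le m\le2^n$ the sum $m-1$ has exactly $m$ preimages, so some trajectory has heat exactly $\log m$.

This heat is a sum of finite values $Q_g(u,v)$, of which the circuit has at most $4^as$. Their span over $\mathbb Q$ therefore contains $\log p$ for every prime $p\le2^n$. These logarithms are linearly independent over $\mathbb Q$ by unique factorization, so $4^as=\Omega(2^n/n)$.
\end{proof}

\section{Tradeoffs between size and entropy production}\label{sec:size}

We prove Theorem~\ref{thm:size}. The reason for passing from addition to $\Rem$ is that its small fibers are common. The following estimate is proved in Appendix~\ref{app}.

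\begin{lemma}\label{lem:fibers}
If $m\ge1$ and $6m^2\le2^n$, then the fiber of a uniform input to $\Rem$ has size $m$ with probability at least $1/(18m^2)$.
\end{lemma}

\subsection{Deterministic gates}

In a deterministic circuit, the inputs of one fiber follow paths that merge as in a tree. The gate that performs the final merge must be tuned to the fraction of inputs that arrive along each branch. When the fiber has prime size, this fraction determines the prime, so different primes need different heat values.

\begin{lemma}\label{lem:merge}
Let a deterministic circuit cleanly compute $f$ on uniform inputs, and suppose that $y$ has $p\ge2$ preimages. Then there are a gate $g$, a transition $u\to v$ of $g$, and an integer $0<k<p$ such that
\[
\E[\sigma\mid Y=y]\ge2\,\big(k/p-R_g(u\mid v)\big)^2.
\]
\end{lemma}

\begin{proof}
The $p$ trajectories $\omega_1,\dots,\omega_p$ start in different states and end in the same state. Let $g$ be the first gate after which all of them agree, and let $v$ be its output. Just before $g$ they agree outside the wires of $g$, but not on those wires. Hence some input $u$ of $g$ occurs in exactly $k$ of them, with $0<k<p$.

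Let $q=R_g(u\mid v)$. To retrace one of those $k$ trajectories, the reversed circuit must replace $v$ by $u$ at $g$. To retrace any of the others, it must replace $v$ by something else. So the values $R(\omega_i)=2^{-Q(\omega_i)}$ sum to at most $q$ over the first group and to at most $1-q$ over the second. The log-sum inequality and Pinsker's inequality give
\[
\E[\sigma\mid Y=y]=\sum_{i=1}^p\frac1p\log\frac{1/p}{R(\omega_i)}\ge\KL(k/p\,\|\,q)\ge2(k/p-q)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the deterministic lower bound]
Choose $M=O(s\log s)$ so that there are at least $2^{a+1}s$ primes up to $M$. If $\gamma$ is small enough, then $6M^2\le2^n$. A deterministic circuit has at most $2^as$ transitions. Say that a transition \emph{serves} a prime $p\le M$ if its value $R_g(u\mid v)$ is at distance less than $1/(2M^2)$ from some $k/p$ with $0<k<p$.

Fractions of this form with different prime denominators are distinct, and so differ by at least $1/M^2$. Each transition therefore serves at most one prime, and at least $2^as$ primes are not served. For each such prime $p$, Lemma~\ref{lem:merge} gives $\E[\sigma\mid Y=y]\ge1/(2M^4)$ for every $y$ with $p$ preimages. All other outputs contribute a nonnegative amount by Lemma~\ref{lem:reverse}(i). By Lemma~\ref{lem:fibers},
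\[
\EP\ge2^as\cdot\frac1{18M^2}\cdot\frac1{2M^4}=\Omega\Big(\frac1{s^5\log^6s}\Big).\qedhere
\]
\end{proof}

\subsection{Probabilistic gates and upper bounds}

For probabilistic gates we make the linear independence argument quantitative.

\begin{proof}[Proof of the general lower bound]
The circuit has at most $d=4^as$ transitions. Choose $J=O(s\log s)$ with $2^J>(J+1)^d$, and let $M=O(s\log^2s)$ be the $J$th prime. Again $6M^2\le2^n$ if $\gamma$ is small enough. Put $\tau=M^{-J}/J$, and suppose that $\EP<\tau^2/(90M^2)$. By Lemma~\ref{lem:reverse}(iii), $\Pr[|\sigma|\ge\tau]<1/(18M^2)$. Lemma~\ref{lem:fibers} then provides, for each prime $p\le M$, a trajectory $\omega_p$ with $|Q(\omega_p)-\log p|<\tau$.

Let $c_p\in\bits^d$ indicate the transitions used by $\omega_p$. The $2^J$ subset sums of these vectors take at most $(J+1)^d$ values, so two different sets of primes $S$ and $S'$ have the same sum. Removing common elements makes them disjoint. Their trajectories have the same total heat, and hence
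\[
\Big|\log\prod_{p\in S}p-\log\prod_{p\in S'}p\Big|<J\tau=M^{-J}.
\]
But the two products are different positive integers of size at most $M^J$, so their logarithms differ by at least $\log(1+M^{-J})\ge M^{-J}$. This contradiction shows that $\EP\ge\tau^2/(90M^2)=2^{-O(s\log^2s)}$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Order the input as the bits of $A$, starting from the least significant, followed by the bits of $B$. The bits of $B$ are determined by the output. For a bit of $A$, we may take as weights the numbers of integers in two given intervals that have a given remainder modulo $B$. These are computable in polynomial time, so Corollaries~\ref{cor:approx} and~\ref{cor:exact} apply.
\end{proof}

\section{A tradeoff between depth and entropy production}

Each gate of a shallow circuit depends on few input bits, so it cannot distinguish uniform inputs from inputs with bounded independence. By Lemma~\ref{lem:compare}, it suffices to find a shallow function that is almost injective on uniform inputs but loses much information on some distribution with bounded independence. This is an unconditional analogue of a lossy function~\cite{PW08}. We obtain it from the fact that a product of low-degree polynomials has low degree, and we make it shallow by masking intermediate values, as in the randomized encodings of~\cite{AIK06}.

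\subsection{The function}

Fix integers $\mu\ge2$ and $1\le\lambda\le\mu$. Let $k=2^\mu$, $J=\lceil\mu/\lambda\rceil$ and $\ell=3\mu$. Let $\F$ be the field with $2^\ell=k^3$ elements, represented as bit strings in an $\F_2$-basis, and let $V\subset\F$ be an $\F_2$-subspace of size $k$. We identify a vector $z\in\F^V$ with the polynomial of degree less than $k$ that has these values, and write $r*z$ for the coordinatewise product. The next lemma is a form of the additive Fourier transform of~\cite{LCH14}; a proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:fft}
There are explicit linear maps $T_1,\dots,T_J$ on $\F^k$, each block diagonal up to a permutation with blocks of size at most $2^\lambda$, such that the last $k/2$ coordinates of $T_J\cdots T_1z$ vanish if and only if $\deg z<k/2$.
\end{lemma}

Let $h(z)\in\F^{k/2}$ denote these coordinates. For $z\in\F^k$ and $\rho=(\rho_0,\dots,\rho_J)\in(\F^k)^{J+1}$, define
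\[
H(z,\rho)=\big(\rho_0-z,\ \ \rho_1-T_1\rho_0,\ \dots,\ \rho_J-T_J\rho_{J-1},\ \ \text{the last $k/2$ coordinates of }\rho_J\big).
\]
Our function, with $r,w\in\F^k$, is
\[
f(r,w,\rho,\rho')=\big(r,\ H(w,\rho),\ H(r*w,\rho')\big).
\]
Its input and its output both have $n=(2J+4)k\ell$ bits.

\subsection{Thermodynamic bounds}

\begin{theorem}\label{thm:depth-full}
As $\mu\to\infty$, the following hold for $f$ on uniform inputs.
\begin{enumerate}
\item[(i)] A deterministic clean circuit computes $f$ in polynomial size and depth $O(\lambda+\log\mu)$.
\item[(ii)] Every clean circuit of depth at most $\log_a(k/4)$ has $\EP\ge n/(8J+16)-o(1)$.
\item[(iii)] A deterministic clean circuit of polynomial size and polylogarithmic depth has $\EP=o(1)$.
\end{enumerate}
\end{theorem}

Since $\mu=(1-o(1))\log n$, Theorem~\ref{thm:depth} follows by taking $\lambda=\lceil\log\mu\rceil$, or by taking $\lambda$ to be a small constant multiple of $\mu$.

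\begin{proof}
(i) Each output bit is a sum of $O(2^\lambda\ell+\ell^2)$ monomials of degree at most two, and each input bit occurs in $O(2^\lambda\ell+\ell^2)$ monomials altogether. Trees of copy gates and parity gates compute these sums in depth $O(\lambda+\log\ell)$. One more layer erases all other wires, and another swaps the output into place.

(ii) For fixed $r$, the rest of the output is a square linear map of $(w,\rho,\rho')$. The equation $H(z,\rho)=0$ determines $\rho$ from $z$, and it has a solution exactly when $h(z)=0$. The kernel of this linear map is therefore isomorphic to the kernel of
\[
\Phi_r:\F^k\to\F^k,\qquad\Phi_r(w)=\big(h(w),\,h(r*w)\big).
\]
So if $r$ has any distribution and the other inputs are uniform and independent of $r$, the Landauer cost of $f$ is $\ell\cdot\E_r[\dim\ker\Phi_r]$.

First let $r$ be uniform. The determinant of $\Phi_r$ is a polynomial of degree at most $k/2$ in the coordinates of $r$. It is nonzero when $r$ is the polynomial $t^{k/2}$: if $w\ne0$ and $\deg w<k/2$, then $k/2\le\deg(t^{k/2}w)<k$. By the Schwartz--Zippel lemma,
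\begin{equation}\label{eq:singular}
\Pr_r[\Phi_r\text{ is singular}]\le\frac{k/2}{k^3}=\frac1{2k^2}.
\end{equation}
Hence $\Lan_f(\U)\le\ell/(2k)=o(1)$.

Next let $\D'$ choose $r$ uniformly among the polynomials of degree less than $k/4$, with the other inputs uniform. Every $w$ of degree less than $k/4$ then lies in $\ker\Phi_r$, so
\[
\Lan_f(\D')\ge k\ell/4=n/(8J+16).
\]
Any $k/4$ values of such a random polynomial are independent and uniform, so any $k/4$ input bits are uniform under $\D'$. In a circuit of depth $d\le\log_a(k/4)$, the input of each gate is determined by at most $a^d\le k/4$ input bits and by the randomness of earlier gates. Thus Lemma~\ref{lem:compare} applies with $\eta=0$ and gives (ii).

(iii) Compute $y=f(x)$ reversibly. From $y$, which contains $r$, a Boolean circuit of polynomial size and polylogarithmic depth decides whether the square linear map above is invertible, and if so recovers $x$~\cite{Ber84}. In that case use Proposition~\ref{prop:bennett} to cancel the stored input with no heat. Otherwise erase it with controlled erasure gates, at heat $1$ per bit. The control bits depend only on $y$, so they can be uncomputed. By~\eqref{eq:singular}, the expected heat is at most $n/(2k^2)=o(1)$.
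\end{proof}

\section{Conclusion}

Whether efficient computation can approach Landauer's limit is a question of complexity theory. On average it is decided by one-way functions, on every input by $\NP$, and to exponential precision by $\PP$. Attaining the limit exactly takes exponential size even for addition.

Several questions remain. Theorem~\ref{thm:owf} gives $n^{1-\eps}$ on uniform inputs. Lemma~\ref{lem:reverse}(ii) and Jensen's inequality improve this to $\Omega(n)$ if some efficient function can be inverted by polynomial-size circuits only with probability $2^{-\Omega(n)}$. Does an arbitrary one-way function suffice for a linear bound? What is the correct exponent of $s$ in the deterministic bound of Theorem~\ref{thm:size}?

Can a function of constant depth force $\EP=\Omega(n)$ up to logarithmic depth? Our depth bound also says nothing about compaction, the problem for which Condon et al.\ raised the question. Finally, all of our circuits are correct with probability one, and it would be useful to know how these tradeoffs change when a small probability of error is allowed.

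\appendix
\section{Basic lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:fibers}]
Let $N=2^n$, and consider a divisor $B$ with $N/(m+\frac12)\le B\le N/m$. Then $N=mB+t$ with $0\le t\le B/2$. Each of the $B-t$ remainders $t,\dots,B-1$ arises from exactly $m$ values of $A$. Given $B$, the fiber therefore has size $m$ with probability at least
\[
\frac{(B-t)m}{N}\ge\frac{m}{2m+1}\ge\frac13.
\]
The number of such $B$ is at least
\[
\frac{N}{m(2m+1)}-1\ge\frac{N}{3m^2}-1\ge\frac N{6m^2},
\]
and each has probability $1/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fft}]
Choose subspaces $\{0\}=V_0\subset V_1\subset\dots\subset V_\mu=V$ with $\dim V_j=j$, and let $W_j(t)=\prod_{v\in V_j}(t-v)$. The polynomial $W_j$ has degree $2^j$ and is $\F_2$-linear with kernel $V_j$. It is thus constant on each coset of $V_j$, with different values on different cosets. The products of subsets of $W_0,\dots,W_{j-1}$ form a basis for the polynomials of degree less than $2^j$.

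After $j$ steps we will hold, for each coset of $V_j$, the coefficients in this basis of the polynomial of degree less than $2^j$ that agrees with $z$ on the coset. For $j=0$ these are the values of $z$. A coset of $V_{j+1}$ splits into two cosets of $V_j$, on which $W_j$ takes values $c\ne c'$. Write its interpolating polynomial as $P_0+W_jP_1$ with $\deg P_0,\deg P_1<2^j$. The interpolating polynomials of the two halves are then $P_0+cP_1$ and $P_0+c'P_1$. So the coefficients of $P_0$ and $P_1$ are obtained by applying an invertible $2\times2$ matrix to each pair of corresponding coefficients.

This gives $\mu$ layers, where layer $j$ acts on pairs of positions whose indices differ only in bit $j$. After the final layer, the last $k/2$ coordinates are the coefficients of $P_1$ for the whole of $V$, and they vanish exactly when $\deg z<k/2$. Grouping the layers $\lambda$ at a time gives $T_1,\dots,T_J$.
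\end{proof}

\end{document}
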